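\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cO{\mathcal O}
\def\bE{\mathbf E}\def\sN{\mathsf N}
\def\CC{\mathbb C}\def\FF{\mathbb F}\def\GG{\mathbb G}\def\LL{\mathbb L}
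\def\NN{\mathbb N}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\Sp{\mathrm{Sp}}\def\GSp{\mathrm{GSp}}
\def\DM{\mathrm{DM}}
\newcommand{\git}{/\!\!/}

\title[A genus zero formula for the motive of the moduli space of bundles]{A genus zero formula for the motive of the moduli space of stable bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a subtraction-free formula for the motivic class of the moduli space of stable vector bundles of any coprime rank and degree on a curve of genus $g$, in terms of smooth projective moduli spaces attached to the projective line. These spaces compute the weight spaces of $\Sp_{2g}$ in its cohomology. When the Jacobian has complex multiplication, and so for every curve over $\overline{\FF}_p$, the formula is an isomorphism of motives. We use it to find the width of the Hodge diamond in large genus, and to show that for a positive proportion of ranks and degrees there is no decomposition into products of symmetric powers and Jacobians.
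\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective connected curve of genus $g\geq 2$ over an algebraically closed field $k$. For coprime integers $n\geq 1$ and $d$, write $\cN_{n,d}$ for the moduli space of stable vector bundles of rank $n$ and degree $d$ on $C$. The purpose of this paper is to describe the motive of $\cN_{n,d}$ by means of moduli spaces which do not depend on $C$.

Fix $2g$ distinct points $x_1,y_1,\dots,x_g,y_g$ of $\PP^1$. For $l\in\ZZ^g$, we consider rank $n$ bundles $E$ on $\PP^1$ together with subspaces
\[ F_j\subset E_{x_j}\oplus E_{y_j},\qquad \dim F_j=n+l_j,\qquad \deg E+\sum_{j=1}^g\dim F_j=d. \]
The slope stable objects of this kind have a moduli space $\cP_l=\cP_l(n,d)$. It is either empty or smooth and projective of dimension $\dim\cN_{n,d}-|l|^2$, where $|l|^2=\sum_j l_j^2$, and its motive is a sum of Tate motives. The curve $C$ will enter only through its reduced motive $M_1(C)$. Let $\LL$ be the Lefschetz class, and introduce formal roots $\chi_1,\dots,\chi_g$ by
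\begin{equation}\label{eq roots}
\sum_{i=0}^{2g}[\Sym^iM_1(C)]\,z^i=\prod_{j=1}^g(1+\chi_jz)(1+\LL\chi_j^{-1}z).
\end{equation}

\begin{thm}\label{main thm}
In the Grothendieck ring of Chow motives over $k$ with rational coefficients,
\[ [M(\cN_{n,d})]=\sum_{l\in\ZZ^g}[M(\cP_l)]\prod_{j=1}^g\chi_j^{\,l_j}\,\LL^{l_j(l_j-1)/2}; \]
the right side is a polynomial in $\LL^{\pm1}$ and the coefficients of \eqref{eq roots}. Suppose that $\Jac(C)$ is of CM type, as it always is for $k=\overline{\FF}_p$. Then the $\chi_j$ can be realised as invertible summands of $M_1(C)$ in $\DM(k,\Qb)$, and
\[ M(\cN_{n,d})\simeq\bigoplus_{l\in\ZZ^g}M(\cP_l)\otimes\bigotimes_{j=1}^g\chi_j^{\otimes l_j}\{l_j(l_j-1)/2\}. \]
\end{thm}

Over the complex numbers, the individual terms have the following meaning. We call $C$ \emph{Hodge general} if the Mumford--Tate group of $H^1(C,\QQ)$ is $\GSp_{2g}$, which holds for a very general curve. In that case $\Sp_{2g}$ acts on the cohomology of $\cN_{n,d}$, and we write $H^i(\cN_{n,d})_l$ for the weight space of its diagonal torus attached to $l\in\ZZ^g$.

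\begin{thm}\label{thm weights}
If $C$ is a Hodge general complex curve, then for all $i$ and $l$,
\[ H^i(\cN_{n,d},\QQ)_l\simeq H^{i-|l|^2}(\cP_l,\QQ). \]
For every complex curve $C$, we have $h^{p,p'}(\cN_{n,d})=\sum_{l_1+\dots+l_g=p-p'}b_{p+p'-|l|^2}(\cP_l)$.
\end{thm}

\subsection{Overview of earlier results}

Hoskins and Pepin Lehalleur \cite{HPL} decompose the motive of the stack of all bundles as
\[ M(\Bun_{n,d})\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes\bigotimes_{i=1}^{n-1}\bigoplus_{j\geq0}M(C^{(j)})\{ij\}. \]
To pass to $\cN_{n,d}$ one has to remove the unstable strata. This leads to the recursion of \cite{HN,DR,AB}, which was solved by Zagier \cite{Zagier} and lifted to classes of motives by del Ba\~no \cite{dB}. The result is an alternating sum of $2^{n-1}$ rational functions. G\'omez and Lee \cite{GL} rewrote it without signs in ranks two and three. They conjectured that in every rank the motive of the moduli space with fixed determinant is a sum of Tate twists of motives of products of symmetric powers of $C$ and copies of $\Jac(C)$. Fu, Hoskins and Pepin Lehalleur \cite{FHPL3} explain that identities without signs lift to isomorphisms of motives, and single out the search for such identities as the obstacle in higher rank.

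The objects parametrised by $\cP_l$ are the generalised parabolic bundles of Bhosle \cite{Bhosle1,Bhosle2}. For $l=0$ they describe torsion-free sheaves on the nodal curve obtained by gluing each $x_j$ to $y_j$, and they underlie the factorisation theorem for generalised theta functions \cite{NR,Sun}. One can view Theorem \ref{main thm} as a factorisation theorem for motives. The study of the topology of $\cN_{n,d}$ by nodal degeneration goes back to Gieseker \cite{Gieseker}; see \cite{BDK,Das} for more recent work in rank two. In rank two, the $\Sp_{2g}$-module structure of the cohomology was determined by King and Newstead \cite{KN}.

\subsection{Summary of the results and methods}

We construct the spaces $\cP_l$ in \S\ref{sec GPB} and count their points in \S\ref{sec count}. The main observation is that all values of $l$ should be counted together, with the Gaussian weight $q^{|l|^2/2}$. This weight turns the Harder--Narasimhan recursion for generalised parabolic bundles on $\PP^1$ into the one for bundles in genus $g$. By the finite form of Jacobi's triple product identity, it also turns the point counts of the Grassmannians $\Gr(n+l_j,2n)$ into the numerators of the zeta values which count $\Bun_{n,d}$. Theorems \ref{main thm} and \ref{thm weights} are deduced from this in \S\ref{sec formula}.

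In \S\ref{sec extremal} we look at weights near a corner of the cube $[-n,n]^g$. There the bundle $E$ can be forced to be trivial, and $\cP_l$ becomes a moduli space of linear algebra data.

\begin{thm}\label{thm grass}
Let $W$ be a vector space of dimension $w\geq2$, and let $0\leq m_1,\dots,m_g\leq 2w$ be integers whose sum $m$ is prime to $w$. Put $n=w$ if $m<w$ and $n=2m-w$ if $m>w$. Then, for the product of the Pl\"ucker polarisations,
\[ \Big(\prod_{j=1}^g\Gr(m_j,W\oplus W)\Big)\git\PGL(W)\simeq\cP_l(n,m),\qquad l_j=m_j-n. \]
\end{thm}

Thus the cohomology of each of these quotients is a weight space in the cohomology of a moduli space of bundles. The same analysis locates the edge of the Hodge diamond.

\begin{cor}\label{cor width}
Let $k=\CC$ and $0<d<n$. If $h^{p,p'}(\cN_{n,d})\neq0$, then $|p-p'|\leq gn-\max(d,n-d)$. This bound is attained whenever $g\geq\max(d,n-d)$.
\end{cor}

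Our count also applies when the marked points are not rational. This form of it shows that the summands in Theorem \ref{main thm} often cannot be regrouped as predicted in \cite{GL}.

\begin{thm}\label{thm obstruction}
Let $C$ be a Hodge general complex curve of genus $g\geq5$. Let $a,b$ be positive integers with $\gcd(2a,3b)=1$ and $2a<3b\leq4a$, and put
\[ n=48b-4a,\qquad d=27b-2a. \]
Then $M(\cN_{n,d})$ is not a direct sum of Tate twists of motives of products of symmetric powers of $C$ and copies of $\Jac(C)$. The same holds for the moduli space with fixed determinant, and already for the rational Hodge structures.
\end{thm}

These pairs, the first of which is $(44,25)$, form a set of positive density among all pairs $0<d<n$.

Let us say what is not proved here. Our isomorphisms come from identities in Grothendieck rings, so they are not canonical and give no integral information. For a Jacobian without complex multiplication, Theorem \ref{main thm} determines $M(\cN_{n,d})$ up to isomorphism, but its terms are not separately motives. We prove nothing about semiorthogonal decompositions of $\cN_{n,d}$; the obstruction behind Theorem \ref{thm obstruction} uses the Tate twists, which the derived category forgets.

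\subsection{Background on motives}\label{sec background}

We use the homological conventions of \cite{HPL}. For $\Lambda=\QQ$ or $\Qb$, Chow motives form a full subcategory of $\DM(k,\Lambda)$. We write $M\{i\}=M(i)[2i]$ and $\LL=[\Lambda\{1\}]$. There is a decomposition $M(C)=\Lambda\oplus M_1(C)\oplus\Lambda\{1\}$, with $\End(M_1(C))=\End(\Jac(C))\otimes\Lambda$. The motive $\Sym^iM_1(C)$ has cohomology $\bigwedge^iH^1(C)$. It vanishes for $i>2g$, and by \cite{Kunnemann},
\begin{equation}\label{eq Kunnemann}
\Sym^{2g-i}M_1(C)\simeq\Sym^iM_1(C)\{g-i\}.
\end{equation}

The motives $M_1(C)$ and $M(\cN_{n,d})$ are finite dimensional in the sense of Kimura \cite{Kimura}; for the latter see \cite[Theorem 1.1 and Proposition 4.1]{FHPL2}. A finite dimensional motive with zero cohomology is zero. Let $\widehat K_0$ be the $\LL$-adic completion of the Grothendieck ring of effective Chow motives. We will use the following principle \cite[Proposition 2.1]{FHPL3}: \emph{two finite dimensional effective Chow motives with the same class in $\widehat K_0$ are isomorphic}. Its proof consists of passing to the semisimple category of numerical motives and lifting an isomorphism by Kimura's nilpotence theorem, and works for both choices of $\Lambda$.

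\section{Generalised parabolic bundles on the projective line}\label{sec GPB}

\subsection{Definitions and basic properties}

In this subsection, $k$ is any perfect field.

\begin{defn}
Let $r=(r_1,\dots,r_s)$ be positive integers with sum $g$. A \emph{marking of type $r$} consists of field extensions $K_j/k$ of degree $r_j$ and closed immersions $x_j,y_j:\Spec K_j\to\PP^1_k$ whose $2s$ images are distinct. It is \emph{split} if all $r_j=1$. For a coherent sheaf $E$ on $\PP^1_k$, we put $E_{[j]}=x_j^*E\oplus y_j^*E$.

A \emph{generalised parabolic bundle} (GPB) $\bE=(E,F_1,\dots,F_s)$ is a vector bundle $E$ with $K_j$-subspaces $F_j\subset E_{[j]}$. Its \emph{type} is the triple $(n,d,l)$ given by
\[ n=\rk E,\qquad d=\deg\bE:=\deg E+\sum_j\dim_kF_j,\qquad l_j=\dim_{K_j}F_j-n. \]
We equip $\ZZ^s$ with the form $\langle l,l'\rangle=\sum_jr_jl_jl'_j$ and write $|l|^2=\langle l,l\rangle$.
\end{defn}

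A subbundle $E'\subset E$ inherits the subspaces $F_j\cap E'_{[j]}$, and the quotient $E/E'$ inherits the images of the $F_j$. The type is additive for these structures. We say $\bE$ is \emph{semistable} if $\deg\bE'\leq(d/n)\rk E'$ for all subbundles $E'$, and \emph{stable} if the inequality is strict for $0\neq E'\neq E$. The two notions agree when $\gcd(n,d)=1$. Twisting by $\cO(1)$ preserves them and replaces $d$ by $d+n$.

As the marked points are distinct, every torsion sheaf $T$ satisfies
\begin{equation}\label{eq torsion}
\sum_j\dim_kT_{[j]}\leq\deg T.
\end{equation}

\begin{lemma}\label{lem HN}
Every GPB has a unique filtration by subbundles whose graded pieces are semistable with strictly decreasing slopes. In particular, semistability is preserved by algebraic extensions of $k$.
\end{lemma}

\begin{proof}
Subbundles of $E$ correspond to subspaces of its generic fibre, and the function $E'\mapsto\deg\bE'$ is bounded above. The usual argument therefore applies once we know that this function is supermodular.

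Given subbundles $E^1$ and $E^2$, let $I$ be their intersection, $S$ the saturation of their sum and $T=S/(E^1+E^2)$. Then
\[ \deg E^1+\deg E^2=\deg I+\deg S-\deg T. \]
The subspace $E^1_{[j]}+E^2_{[j]}$ has codimension $\dim T_{[j]}$ in $S_{[j]}$, so $I_{[j]}$ has the same codimension in $E^1_{[j]}\cap E^2_{[j]}$. Hence
\[ \dim(F_j\cap E^1_{[j]})+\dim(F_j\cap E^2_{[j]})\leq\dim(F_j\cap I_{[j]})+\dim(F_j\cap S_{[j]})+\dim T_{[j]}. \]
Summing over $j$ and using \eqref{eq torsion} gives $\deg\bE^1+\deg\bE^2\leq\deg\mathbf I+\deg\mathbf S$. The last claim follows from uniqueness by Galois descent.
\end{proof}

\subsection{The moduli spaces and their motives}

We now take $k$ algebraically closed, the marking split and $\gcd(n,d)=1$. Moduli spaces of GPBs are constructed in \cite{Bhosle1,Bhosle2}. Since our stability condition lies at the end of the range of parabolic weights, we give a direct proof of what we need.

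\begin{prop}\label{prop moduli}
Stable GPBs of type $(n,d,l)$ have a fine projective moduli space $\cP_l$. If it is non-empty, it is smooth and irreducible of dimension $n^2(g-1)+1-|l|^2$.
\end{prop}

\begin{proof}
We may assume that $|l_j|\leq n$ for all $j$ and, after twisting, that $d\geq(2g+1)n$. A quotient $\cO(e)$ of a GPB has degree at most $e+2g$ as a GPB. Hence the bundle underlying a semistable GPB of slope at least $d/n$ is globally generated.

Consider the finite dimensional algebra whose modules consist of vector spaces $A,B,Q_1,\dots,Q_g$, a linear map $A\otimes H^0(\cO(1))\to B$, and linear maps
\[ B/s_{x_j}A\oplus B/s_{y_j}A\longrightarrow Q_j, \]
where $s_x$ is a linear form vanishing at $x$. A GPB with $E$ globally generated gives the module
\[ A=H^0(E(-1)),\qquad B=H^0(E),\qquad Q_j=E_{[j]}/F_j. \]
We obtain in this way exactly the modules for which the Kronecker module $(A,B)$ is preprojective and the maps to the $Q_j$ are onto. One recovers $E$ as the cokernel of $A\otimes\cO(-1)\to B\otimes\cO$, and this equivalence works in families.

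Choose a rational number $0<\epsilon<1/(2gn^2)$. For any module $V$ put
\[ \rk V=\dim B-\dim A,\qquad \deg_\epsilon V=\dim A+(1-\epsilon)\sum_j(2\rk V-\dim Q_j). \]
For a GPB this is $\deg E+(1-\epsilon)\sum_j\dim F_j$, and we use the latter expression to define $\deg_\epsilon$ for all GPBs. Let $\theta=\mu\rk-\deg_\epsilon$, with $\mu$ chosen so that $\theta$ vanishes in type $(n,d,l)$; then $\mu>2g$. For a subbundle of rank $0<n'<n$, the number $dn'/n-\deg\bE'$ has absolute value at least $1/n$, so it has the same sign as $\theta(\bE')$. We claim that the $\theta$-semistable modules of our dimension vector are the stable GPBs, and that they are $\theta$-stable.

Suppose that $\theta\geq0$ on all submodules of $V$. Let $(A',B')$ be an indecomposable summand of $(A,B)$, and let $V'$ be the submodule it generates. If $(A',B')$ is preinjective, then $\rk V'=-1$ and $s_xA'=B'$ for all $x$, so that $\theta(V')\leq-\mu+2g<0$. If it is regular, then $\rk V'=0$ and $\sum_j\dim Q'_j\leq\dim A'$ by \eqref{eq torsion}, so again $\theta(V')<0$. Thus $(A,B)$ is preprojective. The submodule generated by $(A,B)$ has $\theta<0$ unless it is all of $V$. Hence $V$ comes from a GPB. If this GPB were unstable, the first step of its Harder--Narasimhan filtration would be globally generated and would give a submodule with $\theta<0$.

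Conversely, let $V$ come from a stable GPB and let $V'\subset V$ be a non-zero submodule. Its Kronecker part is preprojective, so it comes from a globally generated bundle $E'$ with a map $E'\to E$ which is injective on sections. If $E'=0$, then $\theta(V')>0$. Otherwise let $Z$ be the kernel of this map, $I$ its image and $S$ the saturation of $I$. We have $\deg Z\leq0$, because $H^0(Z)=0$. The space $Q'_j$ contains the image of $I_{[j]}$, so \eqref{eq torsion} for $S/I$ gives
\[ \theta(V')\geq(\mu-2g)\rk Z+\epsilon\deg(S/I)+\theta(\mathbf S). \]
All three terms are non-negative, and they all vanish only if $E'=E$, in which case $V'=V$. This proves the claim.

The dimension vector is indivisible, since $n$ and $d$ are integral linear forms in it. By \cite[\S\S4--5]{King}, there is a fine projective moduli space. Finally, the stack of all GPBs of type $(n,d,l)$ is a product of Grassmann bundles over a connected component of the stack of rank $n$ bundles on $\PP^1$. It is therefore smooth and irreducible of dimension $-n^2+\sum_j(n^2-l_j^2)$, and its open stable locus is a $\GG_m$-gerbe over $\cP_l$.
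\end{proof}

In King's construction, the group modulo scalars acts freely on the semistable locus. By \cite{Seshadri}, the quotient can be formed over the connected scheme which parametrises split markings over $\ZZ$. It gives a smooth projective morphism whose fibres are the spaces $\cP_l$. The Betti numbers of $\cP_l$ are thus independent of $k$ and of the marking.

\begin{prop}\label{prop Tate}
We have $M(\cP_l)\simeq\bigoplus_i\QQ\{i\}^{\oplus b_{2i}(\cP_l)}$.
\end{prop}

\begin{proof}
We use the method of \cite{Beauville,KW}. On $\cP_l\times\cP_l$, let $\bE^1$ and $\bE^2$ be the two universal families, and let $\mathcal K$ be the fibre of the natural map
\[ R\Hom_{\PP^1}(E^1,E^2)\longrightarrow\bigoplus_j\Hom(F^1_j,E^2_{[j]}/F^2_j). \]
It is represented by a map of vector bundles $V_0\to V_1$, with $\rk V_1-\rk V_0+1=\dim\cP_l$. The kernel of this map at a point is $\Hom(\bE^1,\bE^2)$. By $\theta$-stability, this is non-zero exactly along the diagonal, which thus has the expected codimension. By the Porteous formula \cite[Theorem 14.4]{Fulton}, a positive multiple of the diagonal equals $c_{\dim\cP_l}(-\mathcal K)$.

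The projective bundle formula for $\cP_l\times\PP^1$ and Grothendieck--Riemann--Roch show that $\mathrm{ch}(\mathcal K)$ is a sum of exterior products of cycles. The same then holds for the diagonal, so $M(\cP_l)$ is a summand of a finite sum of motives $\QQ\{i\}$, and is itself such a sum.
\end{proof}

\section{Comparison of the two recursions}\label{sec count}

\subsection{The formula of Zagier and del Ba\~no}

For a polynomial $f(z)$ and an indeterminate $q$, put
\[ \beta_n(f)=\frac{\prod_{i=0}^{n-1}f(q^i)}{(q-1)\prod_{i=1}^{n-1}(1-q^i)(1-q^{i+1})}. \]
Writing $\mathrm{fr}$ for the fractional part, we define, for coprime $n$ and $d$,
\begin{equation}\label{eq N}
\sN_{n,d}(f)=(q-1)\sum_{n_1+\dots+n_h=n}q^{(g-1)\sum_{i<i'}n_in_{i'}}\prod_{i=1}^{h-1}\frac{q^{(n_i+n_{i+1})\,\mathrm{fr}((n_1+\dots+n_i)d/n)}}{1-q^{n_i+n_{i+1}}}\prod_{i=1}^h\beta_{n_i}(f).
\end{equation}
The sum runs over ordered partitions of $n$, and the total exponent of $q$ in each term is an integer. Reversing the order of the parts shows that $\sN_{n,d}=\sN_{n,-d}$.

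The \emph{mass} of a groupoid is the sum of $1/\#\Aut$ over its isomorphism classes. We need the following three known results.

\begin{thm}\label{thm known}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{Siegel} \textup{(Siegel's formula \cite{HN,DR}.)} Bundles of rank $n$ and any fixed degree on $\PP^1_{\FF_q}$ have mass $\beta_n(1)$.
\item\label{Zagier} \textup{(\cite[Theorem 2]{Zagier}.)} Let $q>1$ be real and let $f$ have real coefficients. Suppose that numbers $\sigma(n,d)\geq0$ satisfy, for all $n\geq1$ and $d\in\ZZ$,
\begin{equation}\label{eq recursion}
\beta_n(f)=\sum q^{\sum_{i<i'}((g-1)n_in_{i'}+n_id_{i'}-n_{i'}d_i)}\prod_i\sigma(n_i,d_i),
\end{equation}
where the sum is over all decompositions $(n,d)=\sum_i(n_i,d_i)$ with $n_i\geq1$ and $d_i/n_i$ strictly decreasing. Then $(q-1)\sigma(n,d)=\sN_{n,d}(f)$ for coprime $n$ and $d$.
\item\label{delBano} \textup{(\cite[Theorem 4.11]{dB}.)} Let $f_C(z)$ be the left side of \eqref{eq roots}. Setting $q=\LL$, we have $[M(\cN_{n,d})]=\sN_{n,d}(f_C)$ in $\widehat K_0$.
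\end{enumerate}
\end{thm}

\subsection{Counting generalised parabolic bundles}

Let $q=t^2$. To a type $r=(r_1,\dots,r_s)$ and variables $u_1,\dots,u_s$, we attach the polynomial
\[ f_r(z)=\prod_{j=1}^s\big(1+(tz)^{r_j}u_j\big)\big(1+(tz)^{r_j}u_j^{-1}\big). \]
Markings of type $r$ exist over $\FF_q$ for all large prime powers $q$.

\begin{thm}\label{thm count}
Fix a marking of type $r$ over $\FF_q$, and let $\sigma(n,d,l)$ be the mass of the groupoid of semistable GPBs of type $(n,d,l)$. For coprime $n$ and $d$, and $t=\sqrt q$, we have
\[ \sN_{n,d}(f_r)=(q-1)\sum_{l\in\ZZ^s}t^{|l|^2}u^l\,\sigma(n,d,l). \]
\end{thm}

\begin{proof}
Both sides are Laurent polynomials in the $u_j$, so we may take the $u_j$ to be positive reals. All the series below then have non-negative terms. For arbitrary $n$ and $d$, put $\sigma(n,d)=\sum_lt^{|l|^2}u^l\sigma(n,d,l)$. By Theorem \ref{thm known}\ref{Zagier}, it suffices to prove \eqref{eq recursion} for $f=f_r$. Let $\beta(n,d,l)$ be the mass of all GPBs of type $(n,d,l)$. We compute $\sum_lt^{|l|^2}u^l\beta(n,d,l)$ in two ways.

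First, Theorem \ref{thm known}\ref{Siegel} gives
\[ \beta(n,d,l)=\beta_n(1)\prod_j\binom{2n}{n+l_j}_{q^{r_j}}. \]
Substituting $v=q^{1/2-n}u$ in the $q$-binomial theorem $\prod_{i=0}^{2n-1}(1+q^iv)=\sum_mq^{m(m-1)/2}\binom{2n}{m}_qv^m$ yields the finite triple product identity
\[ \sum_{l=-n}^nq^{l^2/2}\binom{2n}{n+l}_qu^l=\prod_{i=0}^{n-1}(1+q^{i+1/2}u)(1+q^{i+1/2}u^{-1}). \]
Applying it to each pair $(q^{r_j},u_j)$, we find
\begin{equation}\label{eq total}
\sum_lt^{|l|^2}u^l\beta(n,d,l)=\beta_n(1)\prod_{i=0}^{n-1}f_r(q^i)=\beta_n(f_r).
\end{equation}

Second, we use Lemma \ref{lem HN}. Let $\bE'$ and $\bE''$ have types $(n',d',l')$ and $(n'',d'',l'')$, and let $e'$ and $e''$ be the degrees of the underlying bundles. The groupoid of extensions $0\to E'\to E\to E''\to0$ has mass
\[ \frac{\#\Ext^1(E'',E')}{\#\Hom(E'',E')}=q^{-n'n''+n'e''-n''e'}. \]
Given such an extension, the subspaces $F_j\subset E_{[j]}$ which induce $F'_j$ and $F''_j$ form a torsor under $\Hom_{K_j}(F''_j,E'_{[j]}/F'_j)$. This space has dimension $r_j(n''+l''_j)(n'-l'_j)$ over $\FF_q$. Since $d'=e'+gn'+\sum_jr_jl'_j$, and likewise for $d''$, the extensions of $\bE''$ by $\bE'$ have mass $q^c$ with
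\begin{align*}
c&=-n'n''+n'e''-n''e'+\sum_jr_j(n''+l''_j)(n'-l'_j)\\
&=(g-1)n'n''+n'd''-n''d'-\langle l',l''\rangle.
\end{align*}
This expression is bilinear in the two types. Stratifying by the Harder--Narasimhan type, as in \cite{DR,Reineke}, we obtain
\[ \beta(n,d,l)=\sum q^{\sum_{i<i'}((g-1)n_in_{i'}+n_id_{i'}-n_{i'}d_i-\langle l^i,l^{i'}\rangle)}\prod_i\sigma(n_i,d_i,l^i). \]
Here $(n,d,l)=\sum_i(n_i,d_i,l^i)$ and the slopes $d_i/n_i$ strictly decrease; this last condition does not involve the vectors $l^i$. Now
\[ t^{|l|^2}q^{-\sum_{i<i'}\langle l^i,l^{i'}\rangle}=\prod_it^{|l^i|^2}. \]
After multiplying by $t^{|l|^2}u^l$ and summing over $l$, the sums over the $l^i$ therefore become independent, and we get the right side of \eqref{eq recursion}. Comparison with \eqref{eq total} finishes the proof.
\end{proof}

\begin{cor}\label{cor universal}
For $r=(1,\dots,1)$, there is an identity of rational functions in $t,u_1,\dots,u_g$:
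\[ \sN_{n,d}(f_r)=\sum_{l\in\ZZ^g}u^l\sum_ib_i(\cP_l)\,t^{i+|l|^2}. \]
\end{cor}

\begin{proof}
The coefficients of $f_r$ are Laurent polynomials in $q$ and the $tu_j$. As $|l|^2\equiv\sum_jl_j\pmod2$, the coefficient of $u^l$ in $\sN_{n,d}(f_r)$ is $t^{|l|^2}R_l(q)$ for some $R_l\in\QQ(q)$. Lang's theorem, applied to the free quotient defining $\cP_l$, gives $\#\cP_l(\FF_q)=(q-1)\sigma(n,d,l)$, and this equals $R_l(q)$ by Theorem \ref{thm count}. A rational function which takes integer values at infinitely many integers is a polynomial. Since $\cP_l$ is smooth and projective, the Weil conjectures show that its Poincar\'e polynomial is $R_l(t^2)$.
\end{proof}

\section{The formula for the motive of the moduli space}\label{sec formula}

\subsection{Splitting the motive of the curve}

Recall that $\Jac(C)$ is of CM type if $\End(\Jac(C))\otimes\QQ$ contains a commutative semisimple algebra of dimension $2g$. By a theorem of Tate \cite{Tate}, this always holds over $\overline{\FF}_p$.

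\begin{lemma}\label{lem CM}
If $\Jac(C)$ is of CM type, then in $\DM(k,\Qb)$ we have
\[ M_1(C)\simeq\bigoplus_{j=1}^g\big(\chi_j\oplus\chi_j^\vee\{1\}\big), \]
where all $2g$ summands are invertible and have vanishing symmetric square.
\end{lemma}

\begin{proof}
Over $\Qb$, the CM algebra provides $2g$ non-zero orthogonal idempotents of $M_1(C)$. It acts faithfully on cohomology, so each of the resulting summands $\chi$ has one-dimensional cohomology, in odd degree. The motives $\Sym^2\chi$ and the traceless part of $\chi\otimes\chi^\vee$ are finite dimensional with no cohomology, so they vanish. In particular $\chi$ is invertible.

Since $\End(M_1(C))$ is semisimple, $M_1(C)$ has a canonical isotypic decomposition. The polarisation $M_1(C)\simeq M_1(C)^\vee\{1\}$ shows that $\chi$ and $\chi^\vee\{1\}$ occur with the same multiplicity. If these two motives are isomorphic, the polarisation restricts to a non-degenerate alternating form on the cohomology of their isotypic component, so the multiplicity is even. The summands can therefore be paired as claimed.
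\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{main thm}]
Make the change of variables $\LL=t^2$ and $\chi_j=tu_j$. For $r=(1,\dots,1)$, it turns $f_r$ into the right side of \eqref{eq roots}, and it turns $t^{|l|^2}u^l$ into $\prod_j\chi_j^{l_j}\LL^{l_j(l_j-1)/2}$. By Corollary \ref{cor universal} and Proposition \ref{prop Tate}, the right side of the asserted formula is $\sN_{n,d}(f_r)$.

This Laurent polynomial depends only on $f_r$, so it is invariant under permutations of the $\chi_j$ and under $\chi_j\mapsto\LL\chi_j^{-1}$. The ring of such invariants is freely generated over $\ZZ[\LL^{\pm1}]$ by the coefficients of $z,\dots,z^g$ in $f_r$. We send these to the corresponding coefficients of $f_C$; by \eqref{eq Kunnemann}, this sends $f_r$ to $f_C$. After multiplication by a power of $\LL$, Theorem \ref{thm known}\ref{delBano} gives the desired identity in $\widehat K_0$. Moving the negative terms to the other side and applying the principle of \S\ref{sec background}, we see that it holds without completion.

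In the CM case, the classes of the motives $\chi_j$ of Lemma \ref{lem CM} satisfy \eqref{eq roots}. The direct sum in the statement is finite dimensional. It is also effective, because for $e\geq0$,
\[ \chi^{\otimes-e}\{e(e+1)/2\}\simeq(\chi^\vee\{1\})^{\otimes e}\{e(e-1)/2\}. \]
It has the same class as $M(\cN_{n,d})$, and so the two are isomorphic.
\end{proof}

Now let $k=\CC$. By the theorem of Atiyah and Bott on generators \cite{AB}, the Hodge structures $H^i(\cN_{n,d})$ lie in the Tannakian category generated by $H^1(C)$. If $C$ is Hodge general, this is the category of representations of $\GSp_{2g}$. For $\gamma\in\Sp_{2g}(\CC)$, the rule which sends a Hodge structure $H$ of weight $i$ to $t^i\,\mathrm{tr}(\gamma\mid H)$ is additive and multiplicative. Applying it to the Hodge realisation of Theorem \ref{thm known}\ref{delBano} gives
\begin{equation}\label{eq trace}
\sum_it^i\,\mathrm{tr}\big(\gamma\mid H^i(\cN_{n,d})\big)=\sN_{n,d}\big(\det(1+tz\gamma)\big),\qquad q=t^2.
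\end{equation}

\begin{proof}[Proof of Theorem \ref{thm weights}]
Take $\gamma$ diagonal with entries $u_j^{\pm1}$, and compare \eqref{eq trace} with Corollary \ref{cor universal}. This proves the first claim. For the second, apply the Hodge polynomial in variables $X,Y$ to Theorem \ref{main thm}. This amounts to setting $\chi_j=X$ and $\LL=XY$, and the monomial attached to $l$ then has total degree $|l|^2$, with exponents differing by $\sum_jl_j$.
\end{proof}

\begin{ex}
For $n=1$, the space $\cP_l$ is a product of copies of $\PP^1$, one for each $j$ with $l_j=0$. The formula reads $[M(\Jac(C))]=\prod_j(\chi_j+1+\LL+\LL\chi_j^{-1})$.
\end{ex}

\section{Extremal weights and quotients of Grassmannians}\label{sec extremal}

\subsection{Reduction to linear algebra}

We return to a marking of any type $r$ over a perfect field $k$. Put $K=\prod_jK_j$, and regard $F=\bigoplus_jF_j$ as a $K$-module. In this section, dimensions and tensor products are over $k$ unless indicated otherwise, and $F^2$ means $F\oplus F$. For a $k$-vector space $W$, the trace gives an identification
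\begin{equation}\label{eq adjoint}
\Hom_K(F,K\otimes W)=\Hom_k(F,W).
\end{equation}
The passages to kernels below are instances of the reflection functors of \cite{BGP}.

\begin{lemma}\label{lem linear}
Suppose that $m=\sum_jr_j(n+l_j)$ satisfies $0<m<n$, and put $w=2m-n$. The following groupoids are equivalent, where $F$ denotes a $K$-module with $\dim_{K_j}F_j=n+l_j$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{a} Semistable GPBs of type $(n,m,l)$.
\item\label{b} Triples $(F,W,\phi)$, with $\dim W=n$ and $\phi:F^2\to W$ a $k$-linear map, such that every $K$-submodule $F'\subset F$ satisfies $\dim\phi(F'^2)\geq\frac nm\dim F'$.
\item\label{c} Pairs $(F,U)$, with $U\subset F^2$ a $k$-subspace of dimension $w$, such that every $K$-submodule $F'\subset F$ satisfies $\dim(U\cap F'^2)\leq\frac wm\dim F'$.
\end{enumerate}
These equivalences hold in families.
\end{lemma}

\begin{proof}
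In \ref{a}, the bundle $E$ has degree zero. As $m/n<1$, it has no line subbundle of positive degree, so $E=W\otimes\cO$. By \eqref{eq adjoint}, the inclusion $F\subset K\otimes W^2$ corresponds to a map $\phi$ as in \ref{b}. The inequalities in \ref{b} say exactly that $F\to K\otimes W^2$ is injective and that no constant subbundle $W'\otimes\cO$ destabilises.

We check that no other subbundle can destabilise. Let $E'\subset W\otimes\cO$ have rank $n'$ and degree $-e\leq0$, and let $F'$ be the submodule it inherits. Let $W'$ be the smallest subspace with $E'\subset W'\otimes\cO$. Since $E'^\vee$ is globally generated, $\dim W'\leq h^0(E'^\vee)=n'+e$. We have $\phi(F'^2)\subset W'$, and so
\[ \deg\bE'=\dim F'-e\leq\frac mn(n'+e)-e\leq\frac mn\,n'. \]
This identifies \ref{a} with \ref{b}.

Taking $F'=F$ in \ref{b} shows that $\phi$ is onto. With $U=\ker\phi$, we have $\dim\phi(F'^2)=2\dim F'-\dim(U\cap F'^2)$, which identifies \ref{b} with \ref{c}. The constructions work in families, because a bundle on $\PP^1\times S$ which is trivial on the fibres is pulled back from $S$.
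\end{proof}

\begin{proof}[Proof of Theorem \ref{thm grass}]
By the Hilbert--Mumford criterion, a point $(F_j)$ of the product of Grassmannians is semistable if and only if $\sum_j\dim(F_j\cap W'^2)\leq\frac mw\dim W'$ for all subspaces $W'\subset W$. Equivalently, the associated map $\phi:F^2\to W$ satisfies $\dim\phi(F'^2)\geq\frac wm\dim F'$ for all submodules $F'$. If $m<w$, this is Lemma \ref{lem linear}\ref{b}.

If $m>w$, then $n=2m-w$ is larger than $m$ and prime to $m$. The transpose of $\phi$ embeds $U=W^\vee$ in $(F^\vee)^2$, and the annihilator $F'^\perp\subset F^\vee$ of a submodule $F'$ satisfies
\[ \dim\big(U\cap(F'^\perp)^2\big)=w-\dim\phi(F'^2),\qquad\dim F'^\perp=m-\dim F'. \]
Semistability thus becomes the condition of Lemma \ref{lem linear}\ref{c} for $(F^\vee,U)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor width}]
Dualising bundles, we may assume that $d\geq n-d$. A semistable GPB of type $(n,d,l)$ has slope less than $1$, so its underlying bundle has no line subbundle of positive degree. Hence $\deg E\leq0$, which says that $\sum_jl_j\geq d-gn$. The bound follows from Theorem \ref{thm weights} and Hodge symmetry.

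If $g\geq d$, take $l_j=1-n$ for $j\leq d$ and $l_j=-n$ otherwise, so that $\sum_jl_j=d-gn$. The module $F$ then has finitely many submodules. A general subspace $U\subset F^2$ of dimension $w=2d-n$ satisfies, for each of them,
\[ \dim(U\cap F'^2)=\max\big(0,\,w-2(d-\dim F')\big)\leq\frac wd\dim F'. \]
By Lemma \ref{lem linear}, the space $\cP_l$ is non-empty, so the bound is attained.
\end{proof}

\subsection{A point count with a negative coefficient}

Let $a,b,n,d$ be as in Theorem \ref{thm obstruction}, and let $g\geq5$. We work over $k=\FF_q$, with a marking of type $r=(2,3,1,\dots,1)$, and we define $l$ by
\[ n+l_1=12b-a,\qquad n+l_2=b,\qquad n+l_j=0\quad(j\geq3). \]
In the notation of Lemma \ref{lem linear}, we have $m=27b-2a=d<n$ and $w=6b$. The hypotheses on $a$ and $b$ give
\[ \gcd(n,d)=\gcd(6b,27b-2a)=1\qquad\text{and}\qquad m>4w. \]
The choice of the degrees $2$ and $3$ is suggested by the failure of positivity for rank two quantum cluster algebras found in \cite{LLRZ}.

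\begin{prop}\label{prop species}
Semistable GPBs of type $(n,d,l)$ are equivalent to triples $(G,F_2,\rho)$ of the following kind. Here $G$ is a $K_1$-vector space of dimension $a$ over $K_1$, $F_2$ is a $K_2$-vector space of dimension $b$ over $K_2$, and $\rho:G^4\to F_2$ is a $k$-linear map such that
\begin{equation}\label{eq good}
\rho(G'^4)\subset F'_2\quad\Longrightarrow\quad\frac{\dim G'}{2a}\leq\frac{\dim F'_2}{3b}
\end{equation}
for all $K_1$-subspaces $G'\subset G$ and $K_2$-subspaces $F'_2\subset F_2$.
\end{prop}

\begin{proof}
We start from a pair $(F,U)$ as in Lemma \ref{lem linear}\ref{c}. The two components of a non-zero vector in $U\cap F_1^2$ would span a $K_1$-subspace $F'$ with $\dim F'\leq4$. This would give $1\leq4w/m$, which is false. So $U$ projects injectively to $F_2^2$, and both have dimension $6b$. Thus $U$ is the graph of a $k$-linear map $F_2^2\to F_1^2$. The four entries of this map amount to a $K_1$-linear map
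\[ \psi:K_1\otimes F_2^4\longrightarrow F_1. \]

For a $K_2$-subspace $F'_2\subset F_2$, put $\Psi(F'_2)=\psi(K_1\otimes F_2'^4)$. We claim that a graph $U$ satisfies the condition in \ref{c} if and only if
\begin{equation}\label{eq Psi}
\dim\Psi(F'_2)+\dim F'_2\geq\frac{2m}w\dim F'_2\qquad\text{for all }F'_2.
\end{equation}
Necessity follows by taking $F'=\Psi(F'_2)\oplus F'_2$. For the converse, let $F'=F'_1\oplus F'_2$ be any submodule. Let $U''$ be the part of the graph lying over $F_2'^2$, and let $c$ be the codimension of $U\cap F'^2$ in $U''$. The space $\Psi(F'_2)$ is spanned over $K_1$ by the $F_1$-components of the vectors of $U''$, so $\dim\Psi(F'_2)\leq\dim F'_1+4c$. Using \eqref{eq Psi} and $m>4w$, we get
\[ \dim F'\geq\frac{2m}w\dim F'_2-4c\geq\frac mw(2\dim F'_2-c)=\frac mw\dim(U\cap F'^2), \]
as claimed.

Now $2m/w-1=8-2a/(3b)$. For $F'_2=F_2$, the inequality \eqref{eq Psi} says that $\psi$ is onto. Its kernel $G$ then has dimension $a$ over $K_1$, and \eqref{eq Psi} becomes
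\[ \dim\big(G\cap(K_1\otimes F_2'^4)\big)\leq\frac{2a}{3b}\dim F'_2. \]
As in \eqref{eq adjoint}, a $K_1$-linear map $G\to K_1\otimes F_2^4$ is the same as a $k$-linear map $\rho:G^4\to F_2$. It is injective and satisfies these inequalities if and only if \eqref{eq good} holds.
\end{proof}

\begin{cor}\label{cor asymptotic}
Put $D=24ab-2a^2-3b^2+1$. As $q\to\infty$, we have
\[ (q-1)\,\sigma(n,d,l)=q^D-q^{D-1}+O(q^{D-2}). \]
\end{cor}

\begin{proof}
Put $A=2a$ and $B=3b$, so that there are $q^{4AB}$ maps $\rho$ in all. If \eqref{eq good} fails, then $\rho(G'^4)\subset F'_2$ for some $k$-subspaces of dimensions $\alpha$ and $\beta$ with $\alpha/A>\beta/B$. For given $\alpha$ and $\beta$, the number of such maps is $O(q^{4AB-c})$, where
\[ c=4\alpha(B-\beta)-\alpha(A-\alpha)-\beta(B-\beta). \]
We have $A-\alpha<\frac AB(B-\beta)$ and $\beta<\frac BA\alpha$. Moreover $\alpha(B-\beta)\geq1$ and $\frac12\leq\frac AB<1$. Therefore
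\[ c>\alpha(B-\beta)\Big(4-\frac AB-\frac BA\Big)\geq\frac32, \]
and so $c\geq2$. By Proposition \ref{prop species},
\[ \sigma(n,d,l)=\frac{q^{24ab}\,(1+O(q^{-2}))}{\#\GL_a(\FF_{q^2})\cdot\#\GL_b(\FF_{q^3})}=q^{D-1}\big(1+O(q^{-2})\big).\qedhere \]
\end{proof}

\begin{ex}
For $a=b=1$, so that $(n,d)=(44,25)$, the condition \eqref{eq good} just says that $\rho\neq0$. Hence
\[ (q-1)\,\sigma(44,25,l)=\frac{(q^{24}-1)(q-1)}{(q^2-1)(q^3-1)}=(q^2-q+1)(q^{18}+q^{12}+q^6+1). \]
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm obstruction}]
Keep $r=(2,3,1,\dots,1)$. For $u_j\in\CC^\times$, the roots of $1+z^{r_j}u_j^{-1}$ are the inverses of those of $1+z^{r_j}u_j$. So there is a diagonal element $\gamma\in\Sp_{2g}(\CC)$ with $\det(1+tz\gamma)=f_r(z)$. All coefficients of $f_r$ are non-negative, so the trace of $\gamma$ on each $\bigwedge^iH^1(C)$ is given by an element of $\NN[u_1^{\pm1},\dots,u_s^{\pm1}]$.

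The cohomology of $\Jac(C)$, and that of each symmetric power of $C$, is a sum of Tate twists of such exterior powers. Suppose that the Hodge structure $H^*(\cN_{n,d})$ were a sum of Tate twists of tensor products of these. Then \eqref{eq trace} would show that $\sN_{n,d}(f_r)$ is a Laurent polynomial in $t$ and the $u_j$ with non-negative coefficients. By Theorem \ref{thm count} and Corollary \ref{cor asymptotic}, its coefficient of $u^l$ equals
\[ t^{|l|^2}\big(t^{2D}-t^{2D-2}+O(t^{2D-4})\big) \]
as $t^2$ runs through the large prime powers. A Laurent polynomial with non-negative coefficients cannot have this expansion.

Finally, $H^*(\cN_{n,d})$ is the tensor product of $H^*(\Jac(C))$ with the cohomology of the moduli space with fixed determinant \cite{HN,AB}. A decomposition of the latter would give one of the former, so it does not exist either. The statements about motives follow by taking Hodge realisations.
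\end{proof}

\end{document}
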